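# The density Turán problem and an oriented local lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the pairwise edge density forcing a copy of $K_r$ in an $r$-partite graph is $1-\frac1{2r}+O(\frac{\log r}{r^2})$. The coefficient of $1/r$ was previously known only up to a factor of two. We prove the conjecture of Csikvári and Nagy that the critical density of $K_{a,b}$ is exactly $1-\frac1{a+b-1}$. We show that their star decomposition construction is asymptotically optimal for every graph of large maximum degree. We also solve, asymptotically in $r$, the problem of Guo and Markström on the density forcing linearly many disjoint copies of $K_r$. All of this follows from a new local lemma for independent transversals, in which each bad event is charged once instead of to both of its variables.

## 1. Introduction

Let $H$ be a graph on $[n]$ with at least one edge. Replace each vertex $i$ by a finite set $V_i$, and for each $ij\in E(H)$ place a bipartite graph of density at least $d$ between $V_i$ and $V_j$. A *transversal copy* of $H$ is a choice of $v_i\in V_i$ such that $v_iv_j$ is an edge whenever $ij\in E(H)$. The *critical density* $d_{\rm crit}(H)$ is the supremum of those $d$ for which a transversal copy can be avoided. Put
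$$p(H)=1-d_{\rm crit}(H).$$
Determining this number is the *density Turán problem*. The case $H=K_r$ is the $r$-partite analogue of Turán's theorem.

### 1.1 Previous results

Bondy, Shen, Thomassé and Thomassen [3] proved that $d_{\rm crit}(K_3)=(\sqrt5-1)/2$. Nagy [9] solved the problem for trees and cycles.

The best general bound we know of is due to Csikvári and Nagy [4]. Using the Shearer–Scott–Sokal form of the local lemma, they proved $p(H)\ge t(H)^{-2}$, where $t(H)$ is the largest root of the matching polynomial. For cliques this gives $p(K_r)\ge(1+o(1))/(4r)$.

In the other direction there is the *star decomposition* construction [4, 9]. Given an ordering of $V(H)$, define recursively
$$w_i=1-\sum_{j\text{ before }i,\ ij\in E(H)}\frac p{w_j}.$$
Let $p_*(H)$ be the supremum of those $p$ for which all the $w_i$ are positive in every ordering. Then $p(H)\le p_*(H)$ (see Lemma 6), which gives $p(K_r)\le(1+o(1))/(2r)$. Csikvári and Nagy asked for which graphs this construction is optimal, and conjectured that it is optimal for complete bipartite graphs. They also showed that it need not be optimal when different pairs of parts have different densities.

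Guo and Markström [6] considered disjoint copies. For $0<c<1$, let $\alpha_r(c)$ be the infimum of those $\alpha$ such that, for all large $N$, every $r$-partite graph with parts of size $N$ and pairwise densities at least $\alpha$ contains at least $cN$ disjoint copies of $K_r$. Their main theorem determines $\alpha_3(c)$ for $c<1/5$. Their Problem 1.1 asks for $\alpha_r(c)$ in general.

### 1.2 New results

**Theorem 1.** For every $r\ge2$,
$$2r-3-\ln(r-1)\ \le\ \frac1{p(K_r)}\ \le\ 2r-4+\frac2r .$$
In particular, $d_{\rm crit}(K_r)=1-\frac1{2r}+O\!\left(\frac{\log r}{r^2}\right)$.

The right-hand inequality is the new one. It also closes most of the gap for small $r$, as these rounded bounds on $d_{\rm crit}(K_r)$ show.

| $r$ | construction | new upper bound | upper bound from [4] |
|---|---|---|---|
| 4 | 0.7722 | 0.7778 | 0.8165 |
| 5 | 0.8395 | 0.8438 | 0.8775 |
| 10 | 0.9367 | 0.9383 | 0.9577 |

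**Theorem 2 (the Csikvári–Nagy conjecture).** For all $a,b\ge1$,
$$d_{\rm crit}(K_{a,b})=1-\frac1{a+b-1}.$$

**Theorem 3.** Every graph $H$ of maximum degree $\Delta\ge 1$ satisfies
$$(1-6\Delta^{-1/3})\,p_*(H)\le p(H)\le p_*(H).$$

So $p(H)$ is determined asymptotically for every graph of large maximum degree, regardless of its number of vertices. Theorem 11 extends this to unequal densities and to disjoint copies.

**Theorem 4.** For all $r\ge2$ and $0<c<1$,
$$\frac{1-c^2}{2r}\ \le\ 1-\alpha_r(c)\ \le\ \frac{1-c^2}{2r-3-\ln(r-1)}.$$

We do not determine $d_{\rm crit}(K_r)$ exactly for $r\ge4$, and we do not address the exact conjecture on triangles in [6].

### 1.3 The oriented local lemma

We work with the missing edges. Throughout, $P=(p_{ij})$ is a symmetric nonnegative $n\times n$ matrix with zero diagonal.

A *$P$-system* is a finite graph $G$ partitioned into independent sets $V_1,\dots,V_n$, with a probability measure $\mu_i$ on each $V_i$, such that
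$$d_{ij}:=\sum_{u\in V_i,\ v\in V_j,\ uv\in E(G)}\mu_i(u)\mu_j(v)\le p_{ij}.$$
An *independent transversal* (IT) is an independent set with one vertex in each part.

Blowing up vertices turns a system into one with uniform measures on parts of size $N$, and changes the densities by $o(1)$ as $N\to\infty$. Hence $p(H)$ is the supremum of those $p$ for which every $pA_H$-system has an IT, where $A_H$ is the adjacency matrix of $H$.

An *orientation* is a family $\theta=(\theta_{ij})_{i\ne j}$ of nonnegative reals with $\theta_{ij}+\theta_{ji}=1$. Given *costs* $z:V(G)\to[0,\infty)$, write
$$z(T)=\sum_{v\in T}z_v,\qquad \bar z_i=\sum_{v\in V_i}\mu_i(v)z_v .$$

**Theorem 5 (oriented local lemma).** Consider a $P$-system with costs $z$, and let $C\ge 0$. Suppose that for every orientation $\theta$ there is $M\in(0,\infty)^n$ such that
$$M_i>1+\sum_{j\ne i}\theta_{ij}p_{ij}M_iM_j\quad\text{for all }i,\qquad\text{and}\qquad\sum_i\bar z_iM_i\le C .$$
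Then there is an IT $T$ with $z(T)\le C$.

Replacing every $\theta_{ij}$ by $1$ gives a condition of the usual local lemma type. With $M_i=2$ it becomes $\sum_jp_{ij}<1/4$. This is the average degree threshold of Wanless and Wood [10], which is sharp in general [5]. In Theorem 5, each pair of parts pays only once in total.

Topological methods for independent transversals go back to Aharoni and Haxell [1]. Our proof is variational. A min–max argument gives a critical point of Morse index at most $n$ for a suitable function on vertex weightings. The function is strictly concave along independent sets, so the support of this point has independence number at most $n$. The critical point equations then force the weighting to be almost independent.

### 1.4 The construction

For $h>0$ and a sequence $\sigma$ of distinct indices, define
$$w_i^\sigma(h)=h-\sum_{j\text{ before }i\text{ in }\sigma}\frac{p_{ij}}{w_j^\sigma(h)}\qquad(i\in\sigma),$$
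as long as the earlier terms are positive. Call $P$ *$h$-safe* if these numbers are positive for every $\sigma$. Decreasing entries of $P$ preserves safety, and $P$ is $h$-safe exactly when $P/h^2$ is $1$-safe.

**Lemma 6 (star decomposition [4, 9]).** Let $\sigma=(1,\dots,m)$ and $w_i=w_i^\sigma(1)$, and suppose $w_1,\dots,w_{m-1}>0$. If $w_m\le0$, some $P$-system has no IT. If $w_m>0$, some $P$-system has a vertex of measure $w_m$ that lies in every IT.

*Proof.* For $i\le m$, let $V_i$ consist of a vertex $g_i$ of measure $w_i$ and vertices $v_{ij}$, $j<i$, of measure $p_{ij}/w_j$. Join $v_{ij}$ to $g_j$. Let the other parts be single isolated vertices. By induction, an IT must contain $g_1,g_2,\dots,g_m$. If $w_m\le0$, omit $g_m$ and scale the other measures in $V_m$ down to total $1$. ∎

## 2. Proof of the oriented local lemma

### 2.1 A min–max lemma

The *index* of a critical point is the number of negative eigenvalues of its Hessian. The next lemma is an index bound of a standard kind. We prove it by Ważewski's retraction argument.

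**Lemma 7.** Let $B$ be a compact smooth manifold without boundary, let $Q=[a,b]^n$, and let $f(\xi,y)$ be smooth on a neighbourhood of $B\times Q$. Suppose that on $B\times Q$, for each $i$,
$$\partial f/\partial y_i>0\ \text{ when }y_i=a,\qquad \partial f/\partial y_i<0\ \text{ when }y_i=b .$$
Then for each $\xi_0\in B$, the function $f$ has a critical point in $B\times\operatorname{int}Q$ with index at most $n$ and value at most $L:=\max_{y\in Q}f(\xi_0,y)$.

*Proof.* Morse functions are $C^2$-dense on compact sets [8, §6]. Fix $\eta>0$. Let $g$ be a Morse function close enough to $f$ that it satisfies the same boundary inequalities and $\max_y g(\xi_0,y)<L+\eta$.

It suffices to find a critical point of $g$ in $B\times Q$ with index at most $n$ and value below $L+\eta$. Indeed, we may then let $g\to f$ and $\eta\to0$ and take a limit point. The index bound survives because having $n+1$ negative eigenvalues is an open condition.

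Suppose there is no such point, and consider the negative gradient flow of $g$ in a product metric. A trajectory that stays in $B\times Q$ converges to one of finitely many critical points. Those of value below $L+\eta$ have index greater than $n$, so their stable manifolds have dimension less than $\dim B$. The projections of these manifolds to $B$ therefore have measure zero.

Choose $\xi_1$ outside these projections and so close to $\xi_0$ that $\max_y g(\xi_1,y)<L+\eta$. Then every trajectory starting in $\{\xi_1\}\times Q$ reaches $B\times\partial Q$. By the boundary inequalities, it leaves $B\times Q$ immediately on doing so. The first hitting time is therefore continuous in the starting point. Sending $y$ to the $Q$-coordinate of the first hitting point gives a retraction $Q\to\partial Q$, which is impossible. ∎

### 2.2 Proof of Theorem 5

The set of orientations is compact. So there are $\varepsilon\in(0,1)$ and a finite set of vectors $M$ such that, for every $\theta$, one of them satisfies
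$$M_i\ge1+(1+2\varepsilon)\sum_{j\neq i}\theta_{ij}p_{ij}M_iM_j\quad\text{for all }i,\qquad\sum_i\bar z_iM_i\le C. \tag{1}$$
Adding a small constant to all costs increases the required $C$ by an arbitrarily small amount. Since there are finitely many transversals, we may assume that $z_{\min}:=\min_v z_v>0$. Put $z_{\max}=\max_v z_v$.

Choose $q>1$ with $(1+\varepsilon)2^{1/q}\le1+2\varepsilon$, and for $s,t>0$ put
$$\kappa(s,t)=(1+\varepsilon)(s^q+t^q)^{1/q}.$$
This function is smooth, symmetric and convex. Its partial derivatives $\kappa_1,\kappa_2$ are positive, and
$$\kappa\ge(1+\varepsilon)\max(s,t),\qquad \kappa=s\kappa_1+t\kappa_2,\qquad 1+\varepsilon\le\kappa_1+\kappa_2\le1+2\varepsilon . \tag{2}$$
The last inequalities hold because $(\kappa_1,\kappa_2)/(1+\varepsilon)$ is a unit vector in the norm dual to $\ell_q$.

**Step 1: the function.** Let $B$ be the product of the unit spheres of the spaces $\mathbb R^{V_i}$. A point $(\xi,y)\in B\times(0,\infty)^n$ determines weights
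$$x_v=y_i\xi_v^2\qquad(v\in V_i),$$
so that $V_i$ has total weight $y_i$. For $s\in(0,\infty)^n$, write $s_v=s_i$ when $v\in V_i$. Fix a small $\delta>0$ and define
$$\Psi(x,s)=\sum_i\frac1{s_i}+\sum_vs_vz_vx_v+\sum_{uv\in E(G)}\kappa(s_u,s_v)x_ux_v,$$
$$F(x,s)=\Psi(x,s)-\sum_vx_v-\delta\sum_vx_v^2,\qquad f(\xi,y)=\min_sF(x,s).$$

As a function of $s$, $\Psi$ has positive definite Hessian, and it tends to infinity if any $s_i$ tends to $0$ or $\infty$. So the minimiser is unique, and it is smooth in $(\xi,y)$ by the implicit function theorem. It satisfies
$$\frac1{s_i^2}=\sum_{v\in V_i}x_v\Big(z_v+\sum_{u\sim v}\kappa_1(s_v,s_u)x_u\Big). \tag{3}$$
Thus $f$ is smooth, and its first derivatives can be computed with $s$ held fixed at the minimiser.

**Step 2: the initial level.** Let $\xi_0$ have coordinates $\sqrt{\mu_i(v)}$. We claim that $f(\xi_0,y)\le C$ for all $y$.

Let $s^*$ be the minimiser at $(\xi_0,y)$, and put $k_{ij}=\kappa_2(s_i^*,s_j^*)$. Replacing each occurrence of $\kappa$ in $\Psi$ by its tangent plane at $s^*$ gives
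$$\widetilde\Psi(s)=\sum_i\frac1{s_i}+\sum_i\bar z_iy_is_i+\sum_i\sum_{j\ne i}d_{ij}y_iy_jk_{ij}s_j .$$
This convex function has the same value and gradient as $\Psi$ at $s^*$. Hence $\min\widetilde\Psi=\min\Psi$.

Define an orientation by $\theta_{ij}=k_{ij}/(k_{ij}+k_{ji})$. By (2), $k_{ij}\le(1+2\varepsilon)\theta_{ij}$. Take $M$ as in (1) and substitute $s_i=M_i/y_i$ in $\widetilde\Psi$. This gives
$$\min_s\Psi\le\sum_i\bar z_iM_i+\sum_iy_i\Big(\frac1{M_i}+(1+2\varepsilon)\sum_{j\ne i}\theta_{ij}p_{ij}M_j\Big)\le C+\sum_iy_i ,$$
which proves the claim.

**Step 3: the boundary conditions.** We have
$$y_i\frac{\partial f}{\partial y_i}=D_i-y_i-2\delta\sum_{v\in V_i}x_v^2,\qquad D_i:=\sum_{v\in V_i}x_v\Big(s_iz_v+\sum_{u\sim v}\kappa(s_v,s_u)x_u\Big).$$
Suppose $b\ge1$ and all $y_j\le b$. Then
$$D_i\le\min_s\Psi(x,s)\le\Psi\big(x,(1/b,\dots,1/b)\big)\le(n+nz_{\max}+3n^2)\,b .$$
If $y_i=b$, then $\sum_{v\in V_i}x_v^2\ge b^2/|V_i|$. So for large $b$ we have $\partial f/\partial y_i<0$ whenever $y_i=b$. Fix such a $b$.

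If $y_i=a$, then (3) gives $s_i^{-2}\le a(z_{\max}+3nb)$, so $s_i\to\infty$ uniformly as $a\to0$. Hence, for small $a$,
$$\partial f/\partial y_i\ge s_iz_{\min}-1-2\delta a>0 .$$

Lemma 7 now gives a critical point of $f$ with index at most $n$ and value at most $C$. From here on, $x$ and $s$ refer to this point, and $S=\{v:x_v>0\}$.

**Step 4: the support has independence number at most $n$.** The numbers $\sqrt{y_i}\,\xi_v$ form a system of local coordinates, and $x_v$ is the square of the coordinate indexed by $v$. So the weights $x_v$ with $v\in S$ can be varied freely. In particular,
$$s_vz_v+\sum_{u\sim v}\kappa(s_v,s_u)x_u=1+2\delta x_v\qquad(v\in S). \tag{4}$$

Let $I\subseteq S$ be independent, and let $h$ be a small vector supported on $I$. By (4) and the independence of $I$,
$$F(x+h,s)=F(x,s)-\delta\|h\|^2 .$$
Since $f$ is a minimum over $s$, this perturbation decreases $f$ by at least $\delta\|h\|^2$. The Hessian of $f$ is therefore negative definite on a subspace of dimension $|I|$. Thus $|I|\le n$.

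**Step 5: rescaling.** Put $X_v=s_vx_v$ and
$$Z=\sum_vz_vX_v,\qquad W=\sum_{uv\in E(G)}\kappa(s_u,s_v)x_ux_v,\qquad e(X)=\sum_{uv\in E(G)}X_uX_v .$$
Multiplying (3) by $s_i$ and summing gives $\sum_i1/s_i=Z+W$. Multiplying (4) by $x_v$ and summing gives $Z+2W=\sum_v x_v+2\delta\sum_v x_v^2$. So the critical value equals $Z+\delta\sum_vx_v^2$. It follows that
$$Z\le C,\qquad 2\delta x_v\le\eta:=2\sqrt{\delta C}\quad\text{for all }v. \tag{5}$$
Assume $\delta$ is so small that $\eta\le\varepsilon/2$.

We claim that $X_v\le1$ for every $v\in S$. If $v$ has a neighbour $u\in S$, then (2) and equation (4) at $u$ give
$$(1+\varepsilon)X_v\le\kappa(s_u,s_v)x_v\le1+\eta .$$
Otherwise (4) gives $s_vz_v\ge1$, and then (3) gives $1\ge s_v^2z_vx_v\ge X_v$.

Now select each vertex $v$ independently with probability $X_v$, and delete one end of every edge whose ends were both selected. What remains is an independent subset of $S$. By Step 4,
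$$\sum_vX_v-e(X)\le n. \tag{6}$$

For an inequality in the other direction, multiply (4) by $X_v$, sum over $v\in V_i$, and subtract $s_i^2$ times (3). Using $\kappa-s\kappa_1=t\kappa_2$, we obtain
$$\sum_{v\in V_i}(1+2\delta x_v)X_v=1+\sum_{v\in V_i}\sum_{u\sim v}\kappa_2(s_v,s_u)X_uX_v .$$
By (2) and (5), this implies
$$(1+\eta)\sum_{v\in V_i}X_v\ge1,\qquad(1+\eta)\sum_vX_v\ge n+(1+\varepsilon)e(X). \tag{7}$$
Combining (6) and (7) gives $(\varepsilon-\eta)e(X)\le\eta n$.

**Step 6: the limit.** Let $\delta\to0$ with $\varepsilon$ fixed, and let $X^*\in[0,1]^{V(G)}$ be a limit point of the vectors $X$. Then
$$e(X^*)=0,\qquad\sum_{v\in V_i}X_v^*\ge1\ \text{ for all }i,\qquad\sum_vz_vX^*_v\le C .$$
The support of $X^*$ is independent and meets every part. Choosing a cheapest vertex of the support in each part gives an IT of cost at most $C$. ∎

## 3. Barriers and packings

Call $M\in[0,\infty)^n$ *admissible* for $P$ if, for some orientation $\theta$,
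$$M_i\le1+\sum_{j\ne i}\theta_{ij}p_{ij}M_iM_j\qquad\text{for all }i .$$
Write $|M|=\sum_iM_i$. Bounding $\theta_{ij}$ by $1$, and separately summing over $i$, we see that every admissible vector satisfies
$$M_i\big(1-(PM)_i\big)\le1,\qquad |M|-\tfrac12M^{\mathsf T}PM\le n. \tag{8}$$
A *barrier* for $P$ is a bounded, relatively open set $R\subset[0,\infty)^n$ that contains $0$ and has no admissible vector on its relative boundary.

**Lemma 8.** Let $R$ be a barrier for $P$. There is $\gamma>0$ with the following property. For every system with $d_{ij}\le p_{ij}+\gamma$ and all costs $z$, there are an IT $T$ and a vector $M\in R$ with $z(T)\le\sum_i\bar z_iM_i$.

*Proof.* Put
$$\Phi_\theta(M)_i=1+\gamma+\sum_{j\ne i}\theta_{ij}(p_{ij}+\gamma)M_iM_j .$$
Let $K$ be the compact set of those $M\in\overline R$ with $M\le\Phi_\theta(M)$ for some $\theta$. By compactness, $K\subset R$ if $\gamma$ is small enough.

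Fix $\theta$, and let $M^0=0$ and $M^{k+1}=\Phi_\theta(M^k)$. This sequence is increasing. Every $M$ on the segment from $M^k$ to $M^{k+1}$ satisfies $M\le\Phi_\theta(M^k)\le\Phi_\theta(M)$. So the polygonal path through the sequence never meets the boundary of $R$, and the sequence converges to a fixed point of $\Phi_\theta$ in $K$.

Now apply Theorem 5 with density bounds $p_{ij}+\gamma$ and $C=\max_{M\in K}\sum_i\bar z_iM_i$. ∎

A *fractional matching* of a hypergraph is a nonnegative edge weighting with total weight at most $1$ at every vertex. We use the following form of the Frankl–Rödl–Pippenger theorem, from Kahn [7].

> For every $n$ and $\eta>0$ there is $\beta>0$ such that the following holds. If an $n$-uniform hypergraph has a fractional matching of total weight $t$ in which the edges through any two distinct vertices have total weight at most $\beta$, then it has a matching of size at least $(1-\eta)t$.

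We combine it with random sampling, in the spirit of [2].

**Lemma 9.** Suppose $P$ has a barrier contained in $[0,m]^n$, and let $c<1/m$. For all large $N$, every $P$-system with uniform measures on parts of size $N$ has at least $cN$ disjoint ITs.

*Proof.* Take $\gamma$ from Lemma 8 and a large constant $k$. Choose independent uniformly random $k$-subsets $U_i\subseteq V_i$. Each density in the sample $U=(U_i)$ has mean $d_{ij}$ and variance $O(1/k)$. So with probability $1-O_{n,\gamma}(1/k)$, all these densities are at most $p_{ij}+\gamma$. Call such a sample *good*.

In a good sample, suppose costs $z$ give every IT cost at least $1$. Then Lemma 8 gives $1\le(m/k)\sum_vz_v$. By linear programming duality, the hypergraph of ITs in the sample has a fractional matching $t_U$ of total weight at least $k/m$. Put $t_U=0$ for the other samples.

Let $t=(N/k)\,\mathbb E\,t_U$. A vertex is sampled with probability $k/N$, so $t$ is a fractional matching. Its total weight is at least $(1-O_{n,\gamma}(1/k))N/m$. The weight through any two distinct vertices is at most $(N/k)(k/N)^2=k/N$. The quoted theorem finishes the proof, on taking first $k$ and then $N$ large. ∎

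## 4. Complete and complete bipartite graphs

**Proposition 10.** Let $n\ge2$ and $0<\lambda<\frac1{2(n-1)}$. If $M^{\mathsf T}PM\le\lambda|M|^2$ for all $M\in[0,\infty)^n$, then every $P$-system has an IT.

*Proof.* Give each vertex $v$ of the first $n-1$ parts the cost $z_v=\mu_n(N_G(v)\cap V_n)$. Then $\bar z_i\le p_{in}$. An IT of these parts with cost less than $1$ leaves some vertex of $V_n$ available, so it extends to an IT of the whole system.

Regard vectors in $[0,\infty)^{n-1}$ as having $n$th coordinate zero, and put
$$R=\{M\in[0,\infty)^{n-1}:\ |M|<1/\lambda,\ (PM)_n<1\}.$$
By Lemma 8, it suffices to show that $R$ is a barrier for the matrix of the first $n-1$ parts.

Let $g(M)=|M|-\frac12M^{\mathsf T}PM$ on $[0,\infty)^n$. Whenever $|M|=1/\lambda$, we have $g(M)\ge\frac1{2\lambda}>n-1$.

A boundary point $M$ of $R$ has either $|M|=1/\lambda$ or $(PM)_n=1$. In the second case, since $p_{nn}=0$, we can increase the $n$th coordinate until $|M|=1/\lambda$ without changing $g$. So $g(M)>n-1$ in both cases. By (8), applied with $n-1$ parts, $M$ is not admissible. ∎

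**Proof of Theorem 2.** For $P=pA_{K_{a,b}}$ we have $M^{\mathsf T}PM\le\frac p2|M|^2$. Proposition 10 therefore gives an IT whenever $p<1/(a+b-1)$.

Conversely, let $p=1/(a+b-1)$. List $a-1$ vertices of the first class, then all of the second class, then the remaining vertex. The values of $w$ on these three groups are
$$1,\qquad 1-(a-1)p=bp,\qquad 1-\frac{bp}{bp}=0 .$$
By Lemma 6, some system has no IT. ∎

**Proof of Theorems 1 and 4.** Let $P=pA_{K_r}$ with $p>0$. Then $M^{\mathsf T}PM\le p\frac{r-1}r|M|^2$. Proposition 10 gives
$$p(K_r)\ge\frac r{2(r-1)^2},$$
which is the right-hand inequality of Theorem 1.

Next suppose $p<(1-c^2)/(2r)$. Put $w=\sqrt{1-2rp}>c$, choose $m$ with $1/w<m<1/c$, and let
$$R=\{M\ge0:\ p|M|<1,\ M_i<m\text{ for all }i\}.$$
If $M\in\overline R$ is admissible, the second inequality of (8) gives
$$(1-p|M|)^2=1-2p\big(|M|-\tfrac p2|M|^2\big)\ge1-2rp=w^2 .$$
Hence $1-p|M|\ge w$. Since $(PM)_i\le p|M|$, the first inequality of (8) gives $M_i\le1/w<m$. So $R$ is a barrier, and Lemma 9 proves the left-hand inequality of Theorem 4.

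For the two remaining inequalities, suppose either that $p<1-\alpha_r(c)$, or that $c=0$ and $p<p(K_r)$. For $K_r$ the recursion of §1.4 reads
$$w_1=1,\qquad w_{j+1}=w_j-p/w_j .$$
Blowing up the systems of Lemma 6 shows that all the $w_j$ are positive and that $w_r\ge c$. For $j<r$ we therefore have $p<w_j^2$, and so
$$w_j^2-w_{j+1}^2=2p-p^2/w_j^2\ge p .$$
Thus $w_j^2\ge(r-j)p$. Summing the same identity now gives
$$1-c^2\ge1-w_r^2\ge p\sum_{j=1}^{r-1}\Big(2-\frac1{r-j}\Big)\ge p\,\big(2r-3-\ln(r-1)\big).$$
This proves both inequalities. ∎

## 5. All graphs

Theorem 5 involves all fractional orientations, whereas the construction uses linear orders. When the entries of $P$ are small, a random order can imitate any orientation. This gives the following approximate converse to Lemma 6.

**Theorem 11.** Let $0<\varepsilon<1/3$. Suppose that $p_{ij}\le\varepsilon^3$ for all $i,j$ and that $P$ is $(1-3\varepsilon)$-safe. Then every $P$-system has an IT.

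Moreover, let $c=\min_{\sigma,i}w_i^\sigma(1-3\varepsilon)$. For all large $N$, every $P$-system with uniform measures on parts of size $N$ has at least $cN$ disjoint ITs.

*Proof.* Put $h_0=1-3\varepsilon$ and $h_1=1-\varepsilon$. By induction along $\sigma$, on $[h_0,\infty)$ each $w_i^\sigma(h)$ is positive and concave, and $w_i^\sigma(h)-h$ is nondecreasing. In particular,
$$w_i^\sigma(h_1)\ge c+2\varepsilon .$$
For any index $i$, in $\sigma$ or not, define
$$L_i^\sigma(h)=\sum_{j\in\sigma}\frac{p_{ij}}{w_j^\sigma(h)} .$$
This function is convex and nonincreasing. If $i\notin\sigma$, then appending $i$ to $\sigma$ shows that $L_i^\sigma(h_0)<h_0$.

**Step 1: one index has little influence.** Write $\sigma-i$ for $\sigma$ with $i$ removed, if it is present. We claim that
$$L_i^\sigma(h_1)\le L_i^{\sigma-i}(h_1)+\varepsilon/4<1-2\varepsilon. \tag{9}$$
The second inequality follows from $L_i^{\sigma-i}(h_1)<h_0$. For the first, we may assume $i\in\sigma$.

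The index $i$ contributes at most $\varepsilon^3/(2\varepsilon)=\varepsilon^2/2$ to the sum defining any later $w_j^\sigma(h_1)$. By induction along $\sigma$,
$$w_j^\sigma(h_1)\ge w_j^{\sigma-i}(h_1-\varepsilon^2/2)\qquad(j\in\sigma-i).$$
Since $h_1-\varepsilon^2/2=(1-\frac\varepsilon4)h_1+\frac\varepsilon4h_0$, convexity gives
$$L_i^\sigma(h_1)\le L_i^{\sigma-i}(h_1-\varepsilon^2/2)\le L_i^{\sigma-i}(h_1)+\varepsilon/4 .$$

**Step 2: representing an orientation.** Let $M$ be admissible, with orientation $\theta$, and suppose that $(PM)_i\le1-\varepsilon$ for all $i$. In this step and the next we show that
$$(PM)_i<1-2\varepsilon\quad\text{and}\quad M_i\le\frac1{c+2\varepsilon}\qquad\text{for all }i. \tag{10}$$

We use the classical Zermelo–Bradley–Terry parametrisation of score vectors. Put $e_{ij}=p_{ij}M_iM_j$. The smooth function
$$\varphi(a)=\sum_{i<j}e_{ij}\big(\ln(\exp a_i+\exp a_j)-\theta_{ij}a_i-\theta_{ji}a_j\big)$$
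is nonnegative on $\mathbb R^n$, so it has points of arbitrarily small gradient. With $\lambda_i=\exp a_i$,
$$\frac{\partial\varphi}{\partial a_i}=\sum_{j\ne i}e_{ij}\Big(\frac{\lambda_i}{\lambda_i+\lambda_j}-\theta_{ij}\Big),$$
and this vanishes identically if $M_i=0$. We can therefore choose the $\lambda_i$, scaled so that all are at least $1$, such that
$$\sum_{j\ne i}e_{ij}\frac{\lambda_i}{\lambda_i+\lambda_j}\ge\sum_{j\ne i}\theta_{ij}e_{ij}-\frac\varepsilon2M_i\qquad\text{for all }i .$$

For $t\in[0,1]$, put
$$m_i(t)=M_it^{\lambda_i},\qquad\rho_i(t)=\big(1-\tfrac\varepsilon2-(Pm(t))_i\big)\,m_i'(t)\ge0 .$$
By admissibility,
$$\int_0^1\rho_i(t)\,dt=\big(1-\tfrac\varepsilon2\big)M_i-\sum_{j\ne i}e_{ij}\frac{\lambda_i}{\lambda_i+\lambda_j}\le M_i-\sum_{j\ne i}\theta_{ij}e_{ij}\le1 .$$

**Step 3: a random order.** Choose independent times $\tau_i$ with density $\rho_i$ on $[0,1]$, and put $\tau_i=\infty$ with the remaining probability. Let $\sigma(t)$ list the indices with $\tau_i\le t$ in order of time. Define
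$$u_i(t)=\mathbb E\left[\frac{\mathbf 1(\tau_i\le t)}{w_i^{\sigma(t)}(h_1)}\right],$$
where the fraction is read as $0$ if $\tau_i>t$. Then $u_i$ is continuous, $u_i(0)=0$, and $u_i(t)\le1/(c+2\varepsilon)$. Also, by (9),
$$(Pu(t))_i=\mathbb E\,L_i^{\sigma(t)}(h_1)<1-2\varepsilon .$$
So (10) follows once we show that $u(1)\ge M$.

The sequence $\sigma(s)-i$ is independent of $\tau_i$. Conditioning on $\tau_i$, and then using Jensen's inequality and (9), gives
$$u_i(t)=\int_0^t\rho_i(s)\,\mathbb E\left[\frac1{h_1-L_i^{\sigma(s)-i}(h_1)}\right]ds\ \ge\ \int_0^t\frac{\rho_i(s)\,ds}{1-\frac34\varepsilon-(Pu(s))_i}. \tag{11}$$

Let $t_0\le 1$ be maximal such that $u\ge m$ coordinatewise on $[0,t_0]$. Suppose $t_0<1$. By continuity there is $t_1>t_0$ such that $(Pu)_i\ge(Pm)_i-\varepsilon/4$ on $[0,t_1]$ for all $i$. On this interval, the last integrand in (11) is at least $m_i'(s)$. So $u\ge m$ on $[0,t_1]$, a contradiction. Hence $u(1)\ge m(1)=M$, which proves (10).

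**Step 4: the barrier.** By (10), the set
$$R=\Big\{M\ge0:\ (PM)_i<1-\varepsilon\ \text{ and }\ M_i<\frac1{c+\varepsilon}\ \text{ for all }i\Big\}$$
is a barrier. Lemmas 8 and 9 complete the proof. ∎

**Proof of Theorem 3.** The upper bound is Lemma 6. For the lower bound we may assume $\Delta>216$. Put $\varepsilon=\Delta^{-1/3}$.

Listing a vertex of degree $\Delta$ after all its neighbours shows that $p_*(H)\le1/\Delta=\varepsilon^3$. If $p<(1-3\varepsilon)^2p_*(H)$, then $pA_H$ is $(1-3\varepsilon)$-safe and its entries are at most $\varepsilon^3$. By Theorem 11, every $pA_H$-system has an IT. Therefore
$$p(H)\ge(1-3\varepsilon)^2p_*(H)\ge(1-6\Delta^{-1/3})\,p_*(H).\qquad∎$$
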